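\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\mathbb{K}}
\newcommand\geh{\mathfrak{g}}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\ep{\varepsilon}
\newcommand\ot{\otimes}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\cL{\mathcal{L}}
\newcommand\bH{\mathbf{H}}
\newcommand\pb{\mathbf{p}}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\val{val}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\pl{pl}

\begin{document}

\title{A Tensor Product Theorem without Perfect Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

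\begin{abstract}
Okado, Schilling and Shimozono realized tensor products of highest weight
modules of an affine Lie algebra by semi-infinite paths in several perfect
crystals. We prove a theorem of this kind in which the sites carry an arbitrary
finite-dimensional irreducible representation of $\mathfrak{sl}_N$ or
$\mathfrak{sp}_{2N}$, and the energy is given by the fusion filtration of Feigin
and Loktev. For $\mathfrak{sl}_N$ and highest weight $\sum_s l_s\om_s$, the
graded space of paths is a tensor product of integrable highest weight modules
of levels $l_1,\dots,l_{N-1}$, for every choice of the spectral parameters. For
$\mathfrak{sp}_{2N}$ all factors but the last are irreducible modules over the
larger algebra $\widehat{\mathfrak{sl}}_{2N}$.
\end{abstract}

\maketitle

\section{Introduction}

The path realization of \cite{KMN} identifies the states of a half-infinite
chain with an integrable highest weight module $H(\La)$ of an affine Lie
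algebra. Each site carries a perfect crystal, a path agrees with a reference
path far from the boundary, and the grading is a renormalized energy. Okado,
Schilling and Shimozono \cite{OSS} showed that perfect crystals of levels
$k_1\ge k_2\ge\cdots$, repeated periodically, produce a tensor product of
modules of levels $k_1-k_2,\ k_2-k_3,\dots$. This is why fermionic formulas
converge to branching functions.

In type $A$ the sites in these theorems have rectangular highest weights. Our
purpose is to determine the space of states when the highest weight is
arbitrary. No perfect crystal is then available, but there is still an energy,
namely the degree in the fusion filtration \cite{FeL}. For Kirillov--Reshetikhin
modules it is known to give the same grading as the crystal energy \cite{N}.

Let $\la=\sum_s l_s\om_s$ be a dominant weight of $\mathfrak{sl}_N$. We show
that a fusion product of $N$ copies of $V(\la)$ has a one-dimensional component
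of top degree. These lines form a reference path. Let $\cP$ be the corresponding
semi-infinite tensor product, with $r$ further sites at the boundary, filtered
by the renormalized energy (section \ref{sec:paths}). We prove that
\begin{equation}\label{eq:A}
\gr\cP\simeq H(l_1\La_r)\ot H(l_2\La_{2r})\ot\cdots\ot
H(l_{N-1}\La_{(N-1)r})
\end{equation}
as graded $\mathfrak{sl}_N[t]$-modules, whatever the spectral parameters are.
Thus one kind of site already produces a tensor product, with one factor for
each corner of its Young diagram. Theorem \ref{th:main} contains \eqref{eq:A}
and the case of rectangles of several levels. For $\mathfrak{sp}_{2N}$ we find
(Theorem \ref{th:C}, stated here for $r=0$)
\begin{equation}\label{eq:C}
\gr\cP\simeq\bigotimes_{s=1}^{N-1}H_{\widehat{\mathfrak{sl}}_{2N}}(l_s\La_0)
\ot H_{\widehat{\mathfrak{sp}}_{2N}}(l_N\La_0).
\end{equation}

The closest earlier results on limits of fusion products are due to Feigin and
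Feigin \cite{FF} for $\mathfrak{sl}_2$ and to Fourier and Littelmann
\cite{FoL1,FoL2} for Demazure modules of one level. Naoi \cite{N} described
fusion products of Kirillov--Reshetikhin modules of several levels. Paths in
certain non-perfect crystals of type $C$ were studied in \cite{HKKOT}.

The results on fusion products just cited rest on Demazure modules. We have no
such description of the finite products, and we do not assume the conjecture of
\cite{FeL} that they are independent of the parameters. As in \cite{Z,DFF}, we
view fusion as a collision of lattices in a Beilinson--Drinfeld Grassmannian.
The limit variety is in general not a Schubert variety, and we use only that it
is irreducible. This turns the fusion filtration into a growth condition along
arcs. The growth condition is preserved when one takes traces from the
normalization to small Schubert varieties placed far out on the reference path.
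There Demazure modules can be used. A compactness argument then removes the
dependence on the remaining sites.

We note three limitations. The highest weights obtained are multiples of
fundamental weights, whereas \cite{OSS} allows all dominant weights. For the
finite fusion products we determine the top degree and obtain lower bounds for
the graded multiplicities (Corollary \ref{cor:finite}), but we do not prove that
their characters converge. Orthogonal and exceptional types are not treated.

Section \ref{sec:prelim} collects the facts we use. Paths are defined in section
\ref{sec:paths}. In section \ref{sec:main} we state our assumptions, verify them
in the two main examples, and prove the theorem. Section \ref{sec:C} deals with
type $C$.

\section{Fusion products and lattices}\label{sec:prelim}

\subsection{Notation}
Until section \ref{sec:C}, $G=SL_N(\C)$ and $\geh=\mathfrak{sl}_N$. The indices
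of the finite and affine fundamental weights $\om_j$ and $\La_j$ are read modulo
$N$, with $\om_0=0$. The norm satisfies $|\om_j|^2=j(N-j)/N$ for $0\le j\le N$.
We grade $H(\La)$ by \emph{depth}: the highest weight vector has depth $0$, and
$\geh\ot t^b$ lowers the depth by $b$. The completion of a graded space is the
product of its components. The \emph{leading term} of a vector $u$ in it is its
nonzero component of least depth. This depth is written $\ord u$, with
$\ord 0=\infty$.

Set $O=\C[t]$ and $G[t]=G(O)$. Let $\K$ be the field of Puiseux series in $\ep$,
with valuation $\val$. The valuation of a vector is the infimum of the
valuations of its coordinates.

\subsection{Fusion products}
A $\geh[t]$-module $M$ with a cyclic vector $v$ is filtered by
$F^eM=U(\geh[t])_{\le e}\,v$, where the subscript refers to the degree in $t$.
Put $\deg u=\min\{e\mid u\in F^eM\}$. Write $M(w)$ for the pull-back of $M$ by
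$t\mapsto t+w$. If $M_1,\dots,M_m$ are finite-dimensional graded cyclic modules
and the $w_j$ are distinct, then $\bigotimes_jM_j(w_j)$ is generated by the
product of the cyclic vectors. Its associated graded module is their
\emph{fusion product} \cite{FeL}. The irreducible $\geh$-module $V(\la)$ is
placed in degree $0$, with a highest weight vector as cyclic vector.

\subsection{Lattices}\label{ss:lattices}
The following facts are standard; see \cite[Chapters 7--10]{PS}. A
\emph{lattice} is a free $O$-submodule $L\subset\C(t)^N$ of rank $N$. The Fock
space has as basis the semi-infinite wedges of monomials $t^be_j$ that contain
all monomials with $b\gg0$ and none with $b\ll0$. Each of its charge sectors is
graded by depth, starting from $0$; lowering one exponent by one raises the depth
by one. We identify the sectors related by multiplication by $t$. Expansion at
$t=\infty$ assigns to $L$ a Pl\"ucker vector $[L]$ in the completed Fock space,
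defined up to a scalar.

Suppose $PO^N\subset L\subset O^N$ with $P$ monic, and identify $(O/P)^N$ with
the vectors of degree less than $\deg P$. The ordinary Pl\"ucker coordinates of
$L/PO^N$ are among the coordinates of $[L]$. The other coordinates are linear
combinations of these, with coefficients polynomial in those of $P$.

The group $GL_N(\C((t^{-1})))$ acts projectively on the completed Fock space,
with $\gamma[L]=[\gamma L]$, and the action of $G[t]$ is linear. Let $R_\ep$ be
the operator equal to $\ep^e$ in depth $e$. On lattices it is the substitution
$t\mapsto t/\ep$, so that
\begin{equation}\label{eq:R}
\gamma(t)R_\ep=R_\ep\gamma(\ep t)\qquad(\gamma\in G[t]).
\end{equation}
An element $h\in GL_N(\C[[t^{-1}]])$ preserves the filtration by depth and acts
on leading terms by $h(\infty)$. In particular
\begin{equation}\label{eq:h}
\ord hu=\ord u,\qquad \val R_\ep hu=\val R_\ep u.
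\end{equation}
Scalar matrices commute with $G[t]$.

By Birkhoff factorization every lattice has a basis matrix
\begin{equation}\label{eq:Birk}
\gamma=h\,t^\nu,\qquad h\in GL_N(\C[[t^{-1}]]),\quad\nu\in\Z^N.
\end{equation}
The vector $[t^\nu O^N]^{\ot l}$ generates a copy of $H(l\La_j)$, where
$j\equiv-\sum_i\nu_i$. This copy depends only on $j$ and equals
$t^\nu H(l\La_0)$. If $\det\gamma$ is a monomial in $t$, we may take $\det h=1$,
and then $[L]^{\ot l}$ lies in the completion of $H(l\La_j)$. The depth of
$[t^\nu O^N]$ is $\frac12(|\bar\nu|^2-|\om_j|^2)$, where $\bar\nu$ is the image
of $\nu$ in the weight lattice.

\subsection{Schubert varieties}
Let $\theta$ be the coroot of the highest root. The first theorem holds for
$Sp_{2N}$ as well as for $SL_N$.

\begin{theorem}[{\cite[Chapter 8]{Ku}, \cite{FoL1}}]\label{th:Dem}
The closure $Z$ of the orbit $G[t]t^\theta$ in the affine Grassmannian is
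normal. Let $D_{l,b}\subset H(l\La_0)$ be the span of the $G[t]$-orbit of the
extremal vector attached to $t^{b\theta}$. These Demazure modules increase with
$b$ and exhaust $H(l\La_0)$, and
\[
\dim D_{l,b}=\bigl(\dim H^0(Z,\mathcal O(l))\bigr)^b.
\]
\end{theorem}

\begin{theorem}[\cite{MV}; see also \cite{H}]\label{th:MV}
Let $\kappa_1,\dots,\kappa_p$ be partitions with at most $N$ parts and total
size $aN$. Consider the variety of chains of lattices
$t^aO^N=L_0\subset\cdots\subset L_p=O^N$ in which the Jordan type of $t$ on
$L_s/L_{s-1}$ is dominated by $\kappa_s$. Its dimension is at most
$\sum_s\langle\rho,\kappa_s\rangle$, and the number of its irreducible
components of that dimension is $\dim(\bigotimes_sV(\kappa_s))^{\geh}$.
\end{theorem}

\section{Paths}\label{sec:paths}

\subsection{The space of paths}
Let $W_0,W_1,W_2,\dots$ be finite-dimensional graded cyclic $\geh[t]$-modules,
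and let $w_0=0,w_1,w_2,\dots$ be distinct complex numbers. Suppose that for
$j\ge1$ the component of top degree of $W_j$ is spanned by one vector
$\Omega_j$. This vector is annihilated by $\geh[t]$. Set
\[
\cP_m=W_m(w_m)\ot\cdots\ot W_1(w_1)\ot W_0(w_0),
\]
and embed $\cP_m$ in $\cP_{m+1}$ by $p\mapsto\Omega_{m+1}\ot p$. The union $\cP$
of the $\cP_m$ is a $\geh[t]$-module, the \emph{space of paths}. The
\emph{reference path} is $\pb=\cdots\ot\Omega_2\ot\Omega_1\ot v_0$, where $v_0$
is the cyclic vector of $W_0$.

\subsection{Energy}
Let $\deg_m$ be the degree for the fusion filtration of $\cP_m$. By analogy with
\cite{KMN,OSS}, the \emph{energy} of $p\in\cP$ is
\begin{equation}\label{eq:E}
E(p)=\lim_{m\to\infty}\bigl(\deg_m\pb-\deg_mp\bigr)\in\Z\cup\{\infty\},
\end{equation}
provided that the limit exists. If it exists for all $p$, we set
\[
\gr\cP=\bigoplus_e\gr^e\cP,\qquad
\gr^e\cP=\{p\mid E(p)\ge e\}/\{p\mid E(p)>e\}.
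\]
This is a $\geh[t]$-module in which $\geh\ot t^b$ lowers $e$ by $b$.

\section{Tensor product theorem}\label{sec:main}

\subsection{Assumptions}
Let $(m_{sa})$, with $1\le s\le S+1$ and $1\le a\le k$, be a matrix of
nonnegative integers whose columns sum to $N$. Let $l_1,\dots,l_S\in\Z_{\ge0}$.
Set
\begin{gather*}
i_{sa}=m_{1a}+\cdots+m_{sa},\qquad d_s=\sum_ai_{sa},\qquad c_s=kN-d_s,\\
\la_a=\sum_{s=1}^Sl_s\om_{i_{sa}},\qquad \mu_s=\sum_a\om_{m_{sa}}.
\end{gather*}
We assume the following.
\begin{itemize}
\item[(A1)] $\dim\bigl(\bigotimes_{s=1}^{S+1}V(n\mu_s)\bigr)^\geh=1$ for all
$n\ge1$.
\item[(A2)] For all $1\le j<j'\le N$, one of the sets $\{a\mid j\le i_{sa}<j'\}$,
$1\le s\le S$, contains all the others.
\item[(A3)] The graph on $\{1,\dots,S+1\}$ in which $s$ and $s'$ are joined when
$m_{sa}m_{s'a}>0$ for some $a$ is connected.
\end{itemize}

\begin{example}[An arbitrary highest weight]\label{ex:all}
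Take $k=1$, $S=N-1$ and all $m_{s1}=1$. Then $\la_1=\sum_sl_s\om_s$ is any
dominant weight, and $d_s=s$. The dimension in (A1) is the Kostka number
$K_{(n^N),(n^N)}=1$. Conditions (A2) and (A3) are clear.
\end{example}

\begin{example}[Rectangles of several levels]\label{ex:OSS}
Take $S=k$ and $1\le i_a<N$. Let $m_{aa}=i_a$ and $m_{k+1,a}=N-i_a$, the other
entries being zero. Then $\la_a=(l_a+\cdots+l_k)\om_{i_a}$ and
$d_s=i_1+\cdots+i_s$. This is the type $A$ setting of \cite{OSS}. Condition (A1)
says that the Cartan component of a tensor product has multiplicity one. In (A2)
take $s=k$. The graph in (A3) is a star.
\end{example}

An \emph{$n$-block} is a fusion product of $n$ copies of each of
$V(\la_1),\dots,V(\la_k)$, formed with any $kn$ distinct parameters. Set
\begin{equation}\label{eq:T}
T(n)=\frac12\sum_{s=1}^Sl_s
\Bigl(n^2\Bigl|\sum_a\om_{i_{sa}}\Bigr|^2-|\om_{nd_s}|^2\Bigr).
\end{equation}

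\subsection{Colliding lattices}
Fix $n\ge1$ and write $T=T(n)$. Let $z=(z_{ac})\in\C^{kn}$, where $1\le c\le n$;
the coordinates need not be distinct. Put $P_z=\prod_{a,c}(t-z_{ac})$. Consider
the tuple of lattices
\begin{equation}\label{eq:oz}
L_s=\bigoplus_{j=1}^N\Bigl(\prod_{(a,c):\,i_{sa}<j}(t-z_{ac})\Bigr)Oe_j
\qquad(1\le s\le S)
\end{equation}
as a point of the product of the Grassmannians $\mathrm{Gr}(nd_s,(O/P_z)^N)$.
Let $X_z$ be the closure of its $G[t]$-orbit, and let $\cL$ be the line bundle
$\mathcal O(l_1,\dots,l_S)$. Normalize $o_z=\bigotimes_s[L_s]^{\ot l_s}$ so that
its leading term is the monomial vector $o_0$. The depth of $o_0$ is $T$, and
\begin{equation}\label{eq:scale}
o_{\ep z}=\ep^{-T}R_\ep o_z.
\end{equation}

For a variety $Y$ on which $\cL$ is defined, let $\widehat Y$ be the total space
of $\cL^{-1}$. Sections of $\cL$ are functions on $\widehat Y$ that are linear
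on the fibers. Let $X_z^\nu$ be the normalization of $X_z$, and set
\[
M_z=H^0(X_z^\nu,\cL)^*.
\]
Points of $\widehat{X_z^\nu}$ give vectors in $M_z$ by evaluation. Since the
orbit is dense, $M_z$ is a $\geh[t]$-module with cyclic vector $o_z$. Taking
Pl\"ucker vectors defines a $\geh[t]$-homomorphism $\pl$ from $M_z$ to a
completed tensor product of Fock spaces, and
\begin{equation}\label{eq:easy}
\ord\pl(u)\ge T-\deg u.
\end{equation}

If the $z_{ac}$ are distinct, $X_z$ is a product of partial flag varieties, by
the Chinese remainder theorem. Then $M_z=\bigotimes_{a,c}V(\la_a)(z_{ac})$ and
$\dim X_z=nD$, where
\[
D=\frac12\sum_{s,a}m_{sa}(N-m_{sa})=\sum_s\langle\rho,\mu_s\rangle.
\]

For any $z$, let $\cX$ be the closure of the family $X_{\ep z}=R_\ep X_z$,
$\ep\ne0$, over the affine line with coordinate $\ep$.

\begin{lemma}\label{lem:irr}
The fiber of $\cX$ at $\ep=0$ is $X_0$ as a set. The points
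$(\gamma o_{\ep z},\ep)$, $\gamma\in G[t]$, represent a smooth open subset of
$\cX$, and this subset meets $X_0$.
\end{lemma}

\begin{proof}
Upper triangular matrices preserve \eqref{eq:oz}. For $j<j'$, the element
$\xi(t)E_{j'j}$ preserves $L_s$ exactly when $\xi$ is divisible by the product of
the $t-z_{ac}$ with $j\le i_{sa}<j'$. By (A2) one of these $S$ products is
divisible by the others. Its degree $b_{jj'}$ does not depend on $z$. Hence the
orbit has dimension $\sum b_{jj'}=nD$ for every $z$.

Let $x(\xi)=\prod_{j<j'}\exp(\xi_{jj'}E_{j'j})$, in a fixed order, with
$\deg\xi_{jj'}<b_{jj'}$. Consider the affine chart of the product of
Grassmannians centered at the point \eqref{eq:oz} for $z=0$. Since $x(\xi)-1$
lowers weights, $(\xi,\ep)\mapsto(x(\xi)o_{\ep z},\ep)$ defines a map from
$\C^{nD}\times\C$ to this chart times $\C$. The map is equivariant for the
diagonal torus, and its differential is injective along $\xi=0$. The weights of
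the coordinates of $\xi$ lie in an open half-space. By the graded Nakayama lemma
the map is a closed immersion. Its image is therefore the intersection of $\cX$
with the chart. Translating by $G[t]$ gives the second assertion.

Put $L_0=P_zO^N$ and $L_{S+1}=O^N$. Consider the condition that the $L_s$ form a
chain of lattices and that each $L_s/L_{s-1}$ has a filtration by submodules
whose quotients, indexed by $(a,c)$, have dimension $m_{sa}$ and are annihilated
by $t-z_{ac}$. This condition is $G[t]$-invariant and closed jointly in the
lattices and $z$, and it holds for \eqref{eq:oz}. So the fiber of $\cX$ at
$\ep=0$ lies in the variety of Theorem \ref{th:MV}, where $\kappa_s$ has $n$
columns of length $m_{sa}$ for each $a$. Every component of the fiber has
dimension $nD$. By (A1) there is only one, and it must be $X_0$.
\end{proof}

For $f\in M_z^*$ define a section $\tilde f$ over the part $\ep\ne0$ of the
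normalization $\cX^\nu$ by $\tilde f(R_\ep x)=f(x)$.

\begin{lemma}\label{lem:growth}
Suppose $f\in M_z^*$ vanishes on $F^{T-d-1}M_z$. Then $\ep^d\tilde f$ is regular
on $\cX^\nu$, and for every $\K$-point $x$ of $\widehat{X_z^\nu}$,
\begin{equation}\label{eq:growth}
\val f(x)+d\ge\val R_\ep\pl(x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:scale},
\begin{equation}\label{eq:ftilde}
\tilde f(\gamma o_{\ep z})=\ep^{-T}f(\gamma(\ep t)o_z).
\end{equation}
The coefficient of $\ep^e$ in $\gamma(\ep t)o_z$ belongs to $F^eM_z$. Thus
$\ep^d\tilde f$ is regular on the open set of Lemma \ref{lem:irr}. By that
lemma, the rest of the fiber at $\ep=0$ has codimension at least two. So
$\ep^d\tilde f$ is regular on $\cX^\nu$.

To prove \eqref{eq:growth}, rescale $x$ so that $\val R_\ep\pl(x)=0$. As
$\cX^\nu$ is proper over the line, $R_\ep x$ then extends to a point of
$\widehat{\cX^\nu}$ over the valuation ring. The value of $\ep^d\tilde f$ at this
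point is $\ep^df(x)$, which therefore has nonnegative valuation.
\end{proof}

\begin{lemma}\label{lem:quot}
Every $n$-block $W$ is a graded quotient of $M_0$, and the map $\pl$ on $M_0$
factors through $W$.
\end{lemma}

\begin{proof}
Write $W=\gr M_z$ with the $z_{ac}$ distinct, and let $v$ be its cyclic vector.
Lift a linear form $\bar f$ on the degree $e$ part of $W$ to $f\in M_z^*$
vanishing on $F^{e-1}M_z$. Restricting $\ep^{T-e}\tilde f$ to $\ep=0$ gives a
section $f_0$ on $X_0^\nu$. By \eqref{eq:ftilde},
$f_0(\gamma o_0)=\bar f(\gamma v)$ for all $\gamma\in G[t]$. Hence $o_0\mapsto v$
defines a homomorphism $M_0\to W$.

By \eqref{eq:easy}, taking the component of depth $T-e$ of $\pl$ on $F^eM_z$
defines a homomorphism on $W$. It sends $v$ to the monomial vector $o_0$, which
proves the second assertion.
\end{proof}

\subsection{The reference path}
Suppose that $N$ divides $n$. The \emph{vacuum} is the tuple of lattices
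$(t^{nc_s/N}O^N)_s$. Let $Z_s$ be the variety of tuples that agree with the
vacuum except in position $s$, where the lattice is $t^{nc_s/N}$ times a point
of $\overline{G[t]t^\theta}$. It contains the vacuum.

\begin{lemma}\label{lem:vac}
Let $N$ divide $n$.
\begin{itemize}
\item[(1)] $X_0$ contains $Z_1,\dots,Z_S$.
\item[(2)] Exactly one point of $X_0^\nu$ lies over the vacuum.
\item[(3)] The top degree of an $n$-block is $T(n)$. The component of this
degree is spanned by the image $\Omega$ of the evaluation at the point in (2).
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $z$ with distinct coordinates. A coordinate flag at $z_{ac}$ is an
ordered partition of $\{1,\dots,N\}$ into sets $B_1,\dots,B_{S+1}$ of sizes
$m_{sa}$. A choice of such flags is a point of $X_z$. Its limit under $R_\ep$
lies in $X_0$ by Lemma \ref{lem:irr}. In the limit,
$L_s=\bigoplus_jt^{\nu_j}Oe_j$, where $\nu_j$ counts the flags with
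$j\notin B_1\cup\cdots\cup B_s$. For each $a$ take an arbitrary partition and its
$N$ cyclic shifts, each $n/N$ times. The limit is the vacuum.

By (A3) there is a shortest path $s=u_0,u_1,\dots,u_p=s+1$ in the graph. Its
edges come from indices $a_1,\dots,a_p$, which are distinct by minimality. For
$a_e$ choose the initial partition with $1\in B_{u_{e-1}}$ and $N\in B_{u_e}$,
and interchange $1$ and $N$ in one copy of it. The changes cancel at
$u_1,\dots,u_{p-1}$. So only the lattice $L_s$ changes, and it is multiplied by
$t^\theta$. Since $X_0$ is closed and $G[t]$-stable, it contains $Z_s$.

(2) The subset of $X_0$ on which every $[L_s]$ has a nonzero component of depth
$0$ is open and affine, and $R_\ep$ contracts it to the vacuum. Its coordinate
ring is a nonnegatively graded domain with $\C$ in degree $0$. The same is then
true of its normalization $A$. Every point over the vacuum is fixed by $R_\ep$,
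and $\operatorname{Spec}A$ has only one fixed point.

(3) Let $\vartheta\in M_0^*$ be the coordinate of depth $0$ of $\pl$. If
$f\in M_0^*$ is dual to degree $e$, then $f(R_\ep x)=\ep^{T-e}f(x)$ by
\eqref{eq:R}. So $f/\vartheta$ is an element of $A$ of degree $T-e$. Hence
$e\le T$, and for $e=T$ the form $f$ is a multiple of $\vartheta$. For $e<T$ it
vanishes over the vacuum. This proves the assertion for $M_0$. It passes to the
block by Lemma \ref{lem:quot}, because $\pl(\Omega)\ne0$.
\end{proof}

From now on fix $r\ge0$. Let $W_0$ be an $r$-block (the trivial module if $r=0$),
and let $W_1,W_2,\dots$ be $N$-blocks. Their parameters may differ from block to
block. By Lemma \ref{lem:vac} the space $\cP$ of section \ref{sec:paths} is
defined. Set
\[
\bH=\bigotimes_{s=1}^SH(l_s\La_{rd_s}),\qquad T_m=T(r+Nm).
\]
We write $\bH_d$ and $\bH_{\le d}$ for the parts of depth $d$ and of depth at
most $d$.

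For $n=r+Nm$, choose $z$ so that, for each $a$, $r$ of the $z_{ac}$ equal $0$ and
$N$ of them equal $w_j$, for $j=1,\dots,m$. Write $Y_m=X_z^\nu$. By the Chinese
remainder theorem, $Y_m$ is the product of the varieties $X_0^\nu$ of the
blocks, $M_z$ is the tensor product of the modules $M_0(w_j)$, and $\pl$ is
obtained from the exterior product of the Pl\"ucker maps of the factors. By Lemma
\ref{lem:quot}, $\cP_m$ is a quotient of the cyclic module $M_z$, and $\pl$
factors through it.

Let $Q=\prod_{j=1}^m(t-w_j)$ and put $\bar L_s=Q^{-c_s}L_s$. The determinant of a
basis of $\bar L_s$ is a multiple of $t^{rc_s}$. By subsection
\ref{ss:lattices}, composing $\pl$ with multiplication by the scalars $Q^{-c_s}$
gives a $\geh[t]$-homomorphism $\varphi_m$ from $\cP_m$ to the completion of
$\bH$. By \eqref{eq:h}, the estimates \eqref{eq:easy} and \eqref{eq:growth} hold
with $\varphi_m$ in place of $\pl$.

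Adding the vacuum at $w_{m+1}$ does not change the $\bar L_s$. So
$\varphi_{m+1}(\Omega\ot y)$ is a nonzero multiple of $\varphi_m(y)$ for
$y\in\widehat Y_m$. The ratio is a regular function on the irreducible
projective variety $Y_m$, hence a constant. After rescaling, the $\varphi_m$
define one homomorphism $\varphi$ on $\cP$.

\subsection{Lemmas on distant blocks}
Fix $m_0$ and $d\ge0$, and let $m>m_0$. Assign to each $j$ with $m_0<j\le m$ an
index $s(j)\in\{1,\dots,S\}$, as evenly as possible. Let $b_s$ be the number of
$j$ with $s(j)=s$. Put
\[
Z=\prod_{j=m_0+1}^mZ_{s(j)},
\]
the $j$-th factor being placed at $w_j$. A nonzero complex point
$y\in\widehat Y_{m_0}$ and a point $x\in\widehat Z$ determine lattices
$\bar L_s(y,x)$ and a vector $\varphi_y(x)$ in the completion of $\bH$. By Lemma
\ref{lem:vac}(1) this vector lies in $\varphi(\cP_m)$.

\begin{lemma}\label{lem:Dem}
If $m$ is large enough in terms of $m_0$ and $d$, the following hold for all
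such $y$.
\begin{itemize}
\item[(1)] The span of $\varphi_y(\widehat Z)$ projects onto $\bH_{\le d}$.
\item[(2)] If $g\in H^0(Z,\cL)$ satisfies
$\val g(x)+d\ge\val R_\ep\varphi_y(x)$ for all $x\in\widehat Z(\K)$, then
$g=\eta\circ\varphi_y$ for some $\eta\in(\bH_{\le d})^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose bases $\gamma_s=h_st^{\nu_s}$ of the lattices $\bar L_s(y)$ as in
\eqref{eq:Birk}, with $\det h_s=1$. These lattices lie between two fixed ones,
so only finitely many $\nu_s$ occur as $y$ varies. Let $h$ and $\tau$ act on the
$s$-th tensor factor by $h_s$ and $t^{\nu_s}$, and write $\varphi_y=h\tau\psi$.

The matrix $\gamma_s$ is regular and invertible at $w_j$ for $j>m_0$. So as $x$
varies, the lattices $\gamma_s^{-1}\bar L_s(y,x)$ run independently through all
lattices whose position relative to $O^N$ is at most $\theta$ at the $w_j$ with
$s(j)=s$, and trivial elsewhere. Consequently $\psi(\widehat Z)$ is stable under
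the group $G[t]^S$, which acts \emph{separately} on the factors of
$\bigotimes_sH(l_s\La_0)$. It contains
\[
u=\bigotimes_s[Q_s^\theta O^N]^{\ot l_s},\qquad Q_s=\prod_{s(j)=s}(t-w_j).
\]
The leading term of $u$ is $u_0=\bigotimes_s[t^{b_s\theta}O^N]^{\ot l_s}$. Put
$u_\ep=\ep^{-\ord u}R_\ep u=u_0+O(\ep)$.

Let $A$ be the span of $\psi(\widehat Z)$. For $\gamma\in G[t]^S$ we have
$\gamma u_\ep\in R_\ep A$ by \eqref{eq:R}. Letting $\ep\to0$, we see that the
leading terms of $A$ span a space containing
$\mathbf D=\bigotimes_sD_{l_s,b_s}$. On the other hand
\[
\dim A\le\dim H^0(Z,\cL)=\dim\mathbf D
\]
by Theorem \ref{th:Dem}. Therefore the leading terms of $A$ span exactly
$\mathbf D$, and $H^0(Z,\cL)=A^*$.

(1) The space $A$ is the sum of its weight spaces for the maximal torus of
$G^S$, and on each of them $\tau$ shifts the depth by a constant. So the leading
terms of $\tau A$ span $\tau\mathbf D$. For large $m$ this contains
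$\bH_{\le d}$, for each of the finitely many $\tau$. Thus $\tau A$ projects onto
$\bH_{\le d}$, and so does $h\tau A$.

(2) Choose linear forms $\eta_i$, homogeneous for depth and for the torus of
$G^S$, that restrict to a basis of $\mathbf D^*$. They restrict to a basis of
$A^*$, as one sees by considering leading terms. Each $\eta_i\tau^{-1}$ is
homogeneous of some depth $e_i$. Write $g=\sum_ig_i\,\eta_i\psi$ with
$g_i\in\C$. We may assume $g\ne0$. Let $e$ be the largest $e_i$ with $g_i\ne0$.
Since $G[t]^Su_0$ spans $\mathbf D$, there is $\gamma\in G[t]^S$ with
\[
\sum_{e_i=e}g_i\,\eta_i(\gamma u_0)\ne0.
\]

The operator $\tau^{-1}R_\ep\tau$ is the product of $R_\ep$, a scalar, and a
$\K$-point of the torus of $G^S$. By \eqref{eq:R} and the stability of
$\psi(\widehat Z)$, there is $x\in\widehat Z(\K)$ with
$\tau^{-1}R_\ep\tau\,\psi(x)=\gamma u_\ep$. For this point
$\val R_\ep\varphi_y(x)=0$ by \eqref{eq:h}, while
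\[
g(x)=\sum_ig_i\,\ep^{-e_i}\eta_i(\gamma u_\ep)
\]
has valuation $-e$. Hence $e\le d$. The form
$\eta=\sum_ig_i\,\eta_i\tau^{-1}h^{-1}$ therefore involves only depths at most
$d$, and $g=\eta\circ\varphi_y$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $m$ be as in Lemma \ref{lem:Dem}. If $f\in\cP_m^*$ vanishes on
$F^{T_m-d-1}\cP_m$, then its restriction to $\cP_{m_0}$ equals $\eta\circ\varphi$
for some $\eta\in(\bH_{\le d})^*$.
\end{lemma}

\begin{proof}
Regard $f$ as a section of $\cL$ on $Y_m$. It satisfies \eqref{eq:growth}. For
each $s$ choose an irreducible component of the preimage of $Z_s$ in $X_0^\nu$
that maps onto $Z_s$. Let $Z'\to Z$ be the product of these finite surjections,
so that $Y_{m_0}\times Z'\subset Y_m$.

Since $Z$ is normal, the trace of the function field extension, divided by its
degree, gives a linear map
\[
\operatorname{tr}:H^0(Z',\cL)\longrightarrow H^0(Z,\cL).
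\]
The value of $\operatorname{tr}\sigma$ at a point, over $\C$ or over $\K$, is an
average of values of $\sigma$ at points above it. Indeed, on the normalization
of $Z$ in a Galois closure, $\operatorname{tr}\sigma$ is the average of the
conjugates of $\sigma$. Put
\[
g=(1\ot\operatorname{tr})\bigl(f|_{Y_{m_0}\times Z'}\bigr)
\in H^0(Y_{m_0},\cL)\ot H^0(Z,\cL).
\]
The right side of \eqref{eq:growth} has the same value at all points above a
given one. So for every $y$ the section $g(y,\cdot)$ satisfies the hypothesis of
Lemma \ref{lem:Dem}(2). Thus $g(y,\cdot)=\eta_y\circ\varphi_y$ with
$\eta_y\in(\bH_{\le d})^*$.

By Lemma \ref{lem:Dem}(1), the map of vector bundles on $Y_{m_0}$
\[
\mathcal O\ot(\bH_{\le d})^*\longrightarrow\cL\ot H^0(Z,\cL),\qquad
\eta\longmapsto\eta\circ\varphi_y,
\]
is injective on every fiber. We have shown that $g$ is a section of its image.
Hence $y\mapsto\eta_y$ is a regular function on the irreducible projective
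variety $Y_{m_0}$, and so it is a constant $\eta$.

Finally evaluate at the point of $Z$ all of whose factors are the vacuum. By
Lemma \ref{lem:vac}(2) only one point of $Z'$ lies above it. We obtain
$f(\Omega\ot\cdots\ot\Omega\ot y)=\eta(\varphi(y))$. The vectors $y$ span
$\cP_{m_0}$, which completes the proof.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{th:main}
Assume \textup{(A1)--(A3)}. Let $W_0$ be an $r$-block, let $W_1,W_2,\dots$ be
$N$-blocks, and let $w_0=0,w_1,w_2,\dots$ be distinct. Then the limit
\eqref{eq:E} exists for every path, and there is an isomorphism of
$\geh[t]$-modules
\[
\gr\cP\simeq H(l_1\La_{rd_1})\ot\cdots\ot H(l_S\La_{rd_S})
\]
under which energy $e$ corresponds to depth $e+T(r)$.
\end{theorem}

\begin{proof}
Let $p\in\cP_{m_0}$. By \eqref{eq:easy}, $T_m-\deg_mp\le\ord\varphi(p)$ for all
$m\ge m_0$.

Conversely, suppose $\ord\varphi(p)>d\ge0$. For all large $m$, Lemma
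\ref{lem:stable} shows that every linear form vanishing on $F^{T_m-d-1}\cP_m$
vanishes at $p$. Hence $T_m-\deg_mp>d$.

The same inequality holds for $d=-1$. Indeed, for large $m$, Lemma
\ref{lem:Dem}(1) shows that $\ord\varphi(x)=0$ on a nonempty open subset of
$\widehat Y_m$. If $f$ vanishes on $F^{T_m}\cP_m$, then \eqref{eq:growth} gives
$\val f(x)\ge1$, and so $f(x)=0$, at the complex points of this subset. Thus
$f=0$.

We conclude that
\[
\lim_{m\to\infty}(T_m-\deg_mp)=\ord\varphi(p).
\]
Since $\ord\varphi(\pb)=T(r)$, the energy exists and equals
$\ord\varphi(p)-T(r)$. Taking leading terms of $\varphi$ therefore gives an
injective $\geh[t]$-homomorphism $\gr\cP\to\bH$. By Lemma \ref{lem:Dem}(1),
$\varphi(\cP)$ projects onto $\bH_{\le d}$ for every $d$. So the homomorphism is
surjective.
\end{proof}

Example \ref{ex:all} gives \eqref{eq:A}. In Example \ref{ex:OSS} the right side
is the tensor product found in \cite{OSS}. In all cases the series
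$\sum_e[\gr^e\cP:V(\nu)]\,q^{e+T(r)}$ is the branching function of $\bH$ with
respect to $\geh$. For the finite products we obtain the following.

\begin{corollary}\label{cor:finite}
Let $\la=\sum_sl_s\om_s$, and let $W$ be a fusion product of $n$ copies of
$V(\la)$ with any distinct parameters.
\begin{itemize}
\item[(1)] If $N$ divides $n$, the top degree of $W$ is
$\frac{n^2}{2N}\sum_sl_s\,s(N-s)$, and the top component is one-dimensional.
\item[(2)] Given $d$, for all large $n\equiv r\pmod N$ the component of degree
$T(n)-d$ of $W$ contains a copy of the $\geh$-module $\bH_d$. The bound on $n$
does not depend on the parameters.
\end{itemize}
\end{corollary}

\begin{proof}
Part (1) is Lemma \ref{lem:vac}(3). For (2), take $m_0=0$ in the proof of Lemma
\ref{lem:Dem}. For the arc $x$ attached there to any $\gamma\in G[t]^S$, the
vector $R_\ep\varphi_y(x)$ tends to $h(\infty)\tau\gamma u_0$. By Lemma
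\ref{lem:irr} this is a Pl\"ucker vector of a point of $X_0$. So $\pl(M_0)$
contains $h(\infty)\tau\mathbf D$, and hence $\bH_{\le d}$. By Lemma
\ref{lem:quot}, $\pl(M_0)$ is a graded quotient of $W$.
\end{proof}

\section{Type $C$}\label{sec:C}

Let $G=Sp_{2N}(\C)$, $\geh=\mathfrak{sp}_{2N}$ and $\la=\sum_{s=1}^Nl_s\om_s$. An
$n$-block is now a fusion product of $n$ copies of $V(\la)$. In place of Theorem
\ref{th:MV} we use the following consequence of the semismallness of the exotic
Springer resolution.

\begin{theorem}[\cite{Ka}; see also \cite{AH}]\label{th:exotic}
Let $x$ be a self-adjoint nilpotent operator on a symplectic vector space, of
Jordan type $\kappa\cup\kappa$. The variety of complete $x$-stable isotropic
flags has dimension at most $\sum_i(\kappa_i')^2$, where $\kappa'$ is the
conjugate partition.
\end{theorem}

\begin{theorem}\label{th:C}
The top component of a $2N$-block is one-dimensional. Let $W_0$ be an $r$-block,
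let $W_1,W_2,\dots$ be $2N$-blocks, and let $w_0=0,w_1,w_2,\dots$ be distinct.
Then the limit \eqref{eq:E} exists for every path, and
\[
\gr\cP\simeq\bigotimes_{s=1}^{N-1}H_{\widehat{\mathfrak{sl}}_{2N}}(l_s\La_{rs})
\ot H_{\widehat{\mathfrak{sp}}_{2N}}(l_N\La_{rN})
\]
as $\geh[t]$-modules, the indices being read modulo $2N$. Energy corresponds to
depth up to an additive constant, which vanishes for $r=0$.
\end{theorem}

\begin{proof}
Let $e_j$ be paired with $e_{j^*}$, where $j^*\equiv j+N\pmod{2N}$. Use the Fock
space of $\C^{2N}$. Replace \eqref{eq:oz} by
\[
L_s=Oe_1+\cdots+Oe_s+P_zO^{2N}\quad(1\le s\le N),\qquad P_z=\prod_{c=1}^n(t-z_c).
\]
Put $c_s=2N-s$, and let $T(n)$ be the depth of $o_0$. The vacuum of a $2N$-block
is $(t^{c_s}O^{2N})_s$. The group entered the argument of section \ref{sec:main}
in three places.

\emph{Lemma \ref{lem:irr}.} The stabilizer of the $L_s$ in $G(O/P_z)$ is the group
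of $O/P_z$-points of a Borel subgroup. The chart is constructed as before, with
one polynomial of degree less than $n$ for each negative root. So $D=N^2$.

The coefficient of $t^{n-1}$ in the symplectic form makes $(O/t^n)^{2N}$ a
symplectic space. The operator $t$ is self-adjoint, with $\kappa=(n^N)$. The
fiber of $\cX$ at $\ep=0$ consists of $t$-stable isotropic flags with $N$ steps of
dimension $n$. Each such flag can be refined to a complete one. The refinements
form a variety of positive dimension unless every $L_s/L_{s-1}$ is a cyclic
$O$-module. By Theorem \ref{th:exotic}, the flags with a noncyclic step form a
set of dimension less than $nN^2$.

If all steps are cyclic, they are free over $O/t^n$. As this ring is
self-injective, the flag is then an $O/t^n$-point of the flag variety of $G$.
These points form the orbit of $o_0$. Every component of the fiber has dimension
$nN^2$, so the fiber is $X_0$.

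\emph{Lemma \ref{lem:vac}(1).} Put $G_s=SL_{2N}$ for $s<N$ and $G_N=Sp_{2N}$.
Define $Z_s$ using the Schubert variety $\overline{G_s[t]t^\theta}$ of $G_s$. The
$2N$ flags given by the sequences $(e_c,e_{c+1},\dots,e_{c+N-1})$, with indices
modulo $2N$, are isotropic. Their limit is the vacuum.

Replacing $e_N$ by $e_{2N}$ in the first flag changes only $L_N$, by the coroot of
a long root of $G$. Hence $Z_N\subset X_0$.

For $s<N$, interchange $e_s$ and $e_{s+1}$ in the first flag. This changes only
$L_s$, by the $s$-th simple coroot of $SL_{2N}$. The resulting point lies in
$X_0$ and in the open $G_s[t]$-orbit of $Z_s$. Coordinates on the tangent space
of that orbit are the constant terms of the off-diagonal matrix entries in one
row $p$ and one column $p'$, together with the coefficient of $t$ in the entry
$(p,p')$. Here $\{p,p'\}=\{s,s+1\}$. The equations of $\mathfrak{sp}_{2N}$ relate
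the entry $(i,j)$ only to the entry $(j^*,i^*)$, and leave $(i,i^*)$ free. Since
$p'\ne p^*$, they impose no relation on these coordinates. So the $G[t]$-orbit of
our point is dense in $Z_s$, and $Z_s\subset X_0$.

\emph{Lemma \ref{lem:Dem}.} On $\bar L_N$ the symplectic form is $t^r$ times a
perfect form. By Birkhoff factorization for the similitude group, $\bar L_N$ has
a basis $h_Nt^{\nu_N}$, where $h_N\in G(\C[[t^{-1}]])$ and $t^{\nu_N}$ is a
similitude with multiplier $t^r$. The operator $t^{\nu_N}$ carries the copy of
$H_{\widehat{\mathfrak{sp}}_{2N}}(l_N\La_0)$ generated by $[O^{2N}]^{\ot l_N}$ to
a copy of $H_{\widehat{\mathfrak{sp}}_{2N}}(l_N\La_{rN})$. This copy does not
depend on $\nu_N$, since two choices differ by an element of the coroot lattice.
So $\varphi$ takes values in the completion of the stated tensor product. The
proof of the lemma now applies with $\prod_sG_s$ in place of $G^S$, using Theorem
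\ref{th:Dem} for each $G_s$.

Lemmas \ref{lem:growth}, \ref{lem:quot}, \ref{lem:vac}(2),(3) and
\ref{lem:stable}, and the proof of Theorem \ref{th:main}, carry over without
change.
\end{proof}

\end{document}
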